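\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\og}{\overline{g}}
\newcommand{\heading}[1]{\stepcounter{section}\bigskip
\begin{center}\textbf{\thesection. #1}\end{center}\nopagebreak}

\begin{document}

\begin{center}
\begin{large}
\textbf{A Lapse and Shift Approach to the Generalized Jang Equation}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\small
\noindent\textbf{Abstract.} We give short proofs of the two theorems
on which Bray and Khuri base their approach to the Penrose Inequality.
When the generalized Jang equation is written in terms of the lapse and
shift of a static Killing field, their scalar curvature formula follows
from the constraint equations and one application of the product rule.
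In spherical symmetry the shift solves an ordinary differential
equation whose flow does not increase distances. This gives existence,
uniqueness and boundary regularity with no fixed point theorem and no
perturbation of the data. Two assertions in the original existence
theorem are corrected. A proof of the spherically symmetric Penrose
Inequality, with its case of equality, is included.
\normalsize

\heading{Introduction}

The equation of Jang [7] became a basic tool in the study of mass
through the work of Schoen and Yau [14], who used the fact that the
graph of a solution has nonnegative scalar curvature up to a
divergence. Bray and Khuri [3] adapted this construction to the Penrose
Inequality (PI) by inserting a warping factor. Their paper contains two
theorems and an application: a formula for the scalar curvature of the
warped graph, an existence theorem in spherical symmetry, and the PI
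for spherically symmetric data. Here all three are proved from the
beginning.

Let us fix the setting. A Riemannian 3-manifold $(M,g)$ with scalar
curvature $R$, together with a symmetric 2-tensor $k$, determines energy
and momentum densities by
\begin{equation}\label{con}
16\pi\mu=R+(\Tr k)^{2}-|k|^{2},\qquad
8\pi J=\dv\big(k-(\Tr k)g\big).
\end{equation}
Norms, traces and derivatives without a subscript refer to $g$. Suppose
that the data are asymptotically flat, that the dominant energy
condition $\mu\geq|J|$ holds, and that $\partial M$ is an apparent
horizon whose outermost minimal area enclosure has area $A$. The PI is
the statement
\begin{equation}\label{PI}
M_{\mathrm{ADM}}\geq\sqrt{\frac{A}{16\pi}},
\end{equation}
with equality only if the region outside that enclosure is a slice of
the Schwarzschild spacetime.

The scalar curvature formula is proved in [3] by extending the moving
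frame calculation of [14], through seven auxiliary claims. A second
proof [4] starts from the Gauss--Codazzi equations in a static
spacetime, and then needs several appendices to convert the result to
the metric of the graph. The recent paper [2] still refers to that
calculation. We keep the starting point of [4] and remove the
calculation. The observation is that the constraints, when paired with
the lapse and shift of a Killing field, have a linearization which is a
divergence. This principle is familiar from the theory of Killing
initial data ([1], [12]). Since the constraints are quadratic in $k$, it
gives an exact identity, and what remains is linear algebra. We never
compute the connection of the graph metric.

The existence theorem is proved in [3] by a priori estimates and the
Leray--Schauder theorem, after perturbing the data so that the horizon
is nondegenerate; see [8] for a later version with a different symmetry
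group. We take the shift as the unknown. Two solutions then never move
apart, which yields both uniqueness and the solution that is singular at
the horizon. As printed in [3] the theorem is false in two respects: the
boundary value cannot be prescribed when the horizon is minimal, and the
decay rate can fail by a logarithm. We prove the corrected statement,
and show in \S3 that both changes are necessary.

Lastly, no novelty is claimed for the proof of \eqref{PI} in \S4. It is
the monotonicity argument of Malec and \'{O} Murchadha [10] and Hayward
[6]; for the case of equality see also [3], [5], and [9, Theorem 7.46]. A
proof of the PI without symmetry has been announced in [13]. Nothing
below depends on it.

\heading{The Scalar Curvature of the Jang Surface}

The discussion in this section is local and holds in every dimension.
Given smooth functions $\phi>0$ and $f$ on $M$, let $\Sigma$ be the
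graph $t=f(x)$ in $(M\times\mathbb{R},g+\phi^{2}dt^{2})$. We identify
$\Sigma$ with $M$, so that its metric is $\og=g+\phi^{2}df^{2}$, and we
write $h$ for its second fundamental form with respect to the downward
normal. Following [3], put
\begin{equation*}
W=\sqrt{1+\phi^{2}|\nabla f|^{2}},\qquad
w=\frac{\phi\nabla f}{W},\qquad
K=k+\phi\,w(\phi)\,dt^{2}.
\end{equation*}
Note that $|w|<1$. With $p=h-K|_{\Sigma}$, the generalized Jang
equation is
\begin{equation}\label{jang}
\Tr_{\og}p=0.
\end{equation}

\textbf{Theorem 1.} \textit{If \eqref{jang} holds and $q=p(w,\cdot)$,
then the scalar curvature of $\og$ is}
\begin{equation}\label{SY}
\overline{R}=16\pi(\mu-J(w))+|p|_{\og}^{2}+2|q|_{\og}^{2}
-2\phi^{-1}\dv_{\og}(\phi q).
\end{equation}

\textit{Proof.} In the warped product, $f-t$ has gradient of length
$W/\phi$ and Hessian
\begin{equation*}
\nabla^{2}f+\phi\langle\nabla\phi,\nabla f\rangle dt^{2}
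+\phi^{-1}(d\phi\otimes dt+dt\otimes d\phi).
\end{equation*}
Setting $dt=df$ and dividing by $W/\phi$ gives $h$. The term coming from
$dt^{2}$ cancels the one in $K$, so that
\begin{equation*}
p=\kappa-k,\qquad
\kappa=W^{-1}(\phi\nabla^{2}f+d\phi\otimes df+df\otimes d\phi).
\end{equation*}
Define the \textit{lapse} $L=\phi W$ and the \textit{shift}
$Y=Lw=\phi^{2}\nabla f$. Then
\begin{equation}\label{kill}
L\kappa_{ij}=\tfrac{1}{2}(\nabla_{i}Y_{j}+\nabla_{j}Y_{i}).
\end{equation}
Let $\mu_{\kappa}$ and $J_{\kappa}$ be given by \eqref{con} with
$\kappa$ in place of $k$.
\medskip

\textit{Step 1: the case $k=\kappa$.} In the static spacetime
$(M\times\mathbb{R},\og-\phi^{2}dt^{2})$ the graph $t=f(x)$ has induced
metric $g$. Let $n$ be its future unit normal. The inner product of
$\partial_{t}$ with a tangent vector $X+X(f)\partial_{t}$ is
$-g(Y,X)$, and its inner product with itself is
$-\phi^{2}=|Y|^{2}-L^{2}$. Therefore
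\begin{equation*}
\partial_{t}=L(n-w)
\end{equation*}
along the graph. Since $\partial_{t}$ is a Killing field, the tangential
part of Killing's equation and \eqref{kill} show that the second
fundamental form of the graph is $\kappa$.

Let $G$ be the Einstein tensor. On the graph, the contracted Gauss and
Codazzi equations read $G(n,n)=8\pi\mu_{\kappa}$ and
$G(n,w)=8\pi J_{\kappa}(w)$. On the totally geodesic slices
$t=\mathrm{const.}$, the same equations read
$G(\partial_{t},\cdot)=-\frac{1}{2}\overline{R}
\langle\partial_{t},\cdot\rangle$. Evaluating $G(\partial_{t},n)$ in
both ways and dividing by $L/2$, we find
\begin{equation}\label{static}
\overline{R}=16\pi(\mu_{\kappa}-J_{\kappa}(w)).
\end{equation}

\textit{Step 2: from $\kappa$ to $k$.} Let $P=p-(\Tr p)g$. Substituting
$k=\kappa-p$ in \eqref{con} gives
\begin{equation*}
16\pi(\mu_{\kappa}-\mu)=\langle P,p\rangle-2\langle P,\kappa\rangle,
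\qquad 8\pi(J_{\kappa}-J)=\dv P.
\end{equation*}
By \eqref{kill} and the product rule,
$\langle P,\kappa\rangle+(\dv P)(w)=L^{-1}\dv(P(Y,\cdot))$. Hence
\eqref{static} becomes
\begin{equation}\label{raw}
\overline{R}=16\pi(\mu-J(w))+|p|^{2}-(\Tr p)^{2}
-2L^{-1}\dv\big(L\,P(w,\cdot)\big).
\end{equation}

\textit{Step 3: from $g$ to $\og$.} We have
$\og^{ij}=g^{ij}-w^{i}w^{j}$. Thus with $\sigma=p(w,w)$, equation
\eqref{jang} says that $\Tr p=\sigma$, and
\begin{equation*}
|p|_{\og}^{2}=|p|^{2}-2|q|^{2}+\sigma^{2},\qquad
|q|_{\og}^{2}=|q|^{2}-\sigma^{2},\qquad
\og^{ij}q_{j}=q^{i}-\sigma w^{i}.
\end{equation*}
It follows that $|p|_{\og}^{2}+2|q|_{\og}^{2}=|p|^{2}-(\Tr p)^{2}$ and
$\og^{ij}q_{j}=P^{ij}w_{j}$. Finally the volume form of $\og$ is $W$
times that of $g$, so every vector field $X$ satisfies
$L^{-1}\dv(LX)=\phi^{-1}\dv_{\og}(\phi X)$. Therefore \eqref{raw} is
\eqref{SY}. Q.E.D.
\medskip

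\textbf{Remark.} \textit{Only Step 3 used \eqref{jang}. If
$\tau=\Tr_{\og}p$ is arbitrary then $\Tr p=\sigma+\tau$, and that step
adds to the right-hand side of \eqref{SY} the terms}
\begin{equation*}
2L^{-1}\dv(\tau Y)-\tau^{2}-2\sigma\tau=2w(\tau)+2\tau\Tr k+\tau^{2},
\end{equation*}
\textit{where we used $\dv Y=L\Tr\kappa$. This is the full generalized
Schoen--Yau identity of} [4].

\heading{Solutions in Spherical Symmetry}

From now on $M=[0,\infty)\times\mathbb{S}^{2}$ and
$g=g_{11}(r)dr^{2}+\rho^{2}(r)d\Omega^{2}$. The tensor $k$ has eigenvalue
$k_{a}(r)$ in the direction of the outward unit radial vector $e$, and
eigenvalue $k_{b}(r)$ along the spheres $S_{r}$. All of these functions
are smooth on $[0,\infty)$. Let $\ell$ be the distance from $S_{0}$, let
a prime denote $d/d\ell=g_{11}^{-1/2}\partial_{r}$, and put
$\beta=\rho k_{b}$. The null expansions of $S_{r}$ are
$\theta_{\pm}=2(\rho'\pm\beta)/\rho$. As in [3], we assume that $S_{0}$
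is a future horizon ($\theta_{+}(0)=0$) or a past horizon
($\theta_{-}(0)=0$), and that it is outermost:
\begin{equation}\label{outer}
\theta_{\pm}>0,\quad\text{that is}\quad|\beta|<\rho',
\qquad\text{for }r>0.
\end{equation}
We also impose the fall-off conditions of [3], namely that for $r\geq1$
\begin{equation}\label{fall}
\begin{split}
r^{2}|k|+r^{3}|\Tr k|+r|g_{11}-1|+r^{2}|g_{11,r}|&\leq C_{0},\\
|\rho-r|+r|\rho_{,r}-1|+r^{2}|\rho_{,rr}|&\leq C_{0}.
\end{split}
\end{equation}

For radial $f$ and $\phi$ we have $w=ve$ with $|v|<1$, and
$W=(1-v^{2})^{-1/2}$. The warping factor chosen in [3] is
$\phi=\sqrt{1-v^{2}}\,\rho'$. In the language of \S2 this choice is just
$L=\rho'$. The shift is then $Y=ue$ with
\begin{equation*}
u=\rho'v,
\end{equation*}
and $u$ determines the graph through $\phi^{2}=\rho'^{2}-u^{2}$ and
$f'=u/\phi^{2}$. By \eqref{kill} the radial and tangential eigenvalues
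of $\kappa$ are
\begin{equation}\label{eig}
\kappa_{a}=u'/\rho',\qquad\kappa_{b}=u/\rho.
\end{equation}
Thus \eqref{jang} reads
$(1-v^{2})(\kappa_{a}-k_{a})+2(\kappa_{b}-k_{b})=0$, or
\begin{equation}\label{ode}
u'=\rho'k_{a}-\Lambda(u-\beta),\qquad
\Lambda=\frac{2\rho'}{\rho(1-v^{2})}.
\end{equation}
This is equation (3.2) of [3] with the above $\phi$ inserted, which is
the equation studied there as (3.4). By partial fractions it is
equivalent to
\begin{equation}\label{pf}
\frac{u'}{\rho'}=v'+\frac{\rho''}{\rho'}v
=k_{a}+\frac{\theta_{+}}{2(1+v)}-\frac{\theta_{-}}{2(1-v)}.
\end{equation}
By a \textit{solution} we mean a function $v\in C^{\infty}((0,\infty))$
with $-1<v<1$ which satisfies this equation.
\medskip

\textbf{Theorem 2.} \textit{Let the data be as above.}

(i) \textit{Suppose that $\rho'(0)>0$. Let $\alpha\in(-1,1)$, or let
$\alpha=1$ if $S_{0}$ is a past horizon, or $\alpha=-1$ if it is a
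future horizon. Then exactly one solution tends to $\alpha$ as
$r\rightarrow0$, and it belongs to $C^{1}([0,\infty))$.}

(ii) \textit{If $\rho'(0)=0$, there is exactly one solution.}

(iii) \textit{Let $I(r)=\int_{1}^{r}\rho^{2}\rho_{,r}\Tr k\,dr$. There
are $C$ and $r_{*}$, depending only on $C_{0}$, such that every solution
satisfies}
\begin{equation*}
|\rho^{2}\rho'v-I|\leq C,\qquad
|v|+r|v_{,r}|\leq Cr^{-2}(1+|I|),\qquad r\geq r_{*}.
\end{equation*}
\textit{Thus $|v|+r|v_{,r}|$ is always $O(r^{-2}\log r)$, and it is
$O(r^{-2})$ precisely when $I$ is bounded, for instance when
$\Tr k=O(r^{-3-\varepsilon})$.}
\medskip

\textbf{Remark.} \textit{In} [3] \textit{conclusion} (i) \textit{is
stated without the hypothesis $\rho'(0)>0$. Part} (ii) \textit{shows
that this hypothesis is necessary; it appears also in} [8]. \textit{In
addition} [3] \textit{asserts the rate $r^{-2}$ under \eqref{fall}
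alone. For a counterexample take}
\begin{equation*}
\rho=r+2,\qquad\beta=\frac{\log\rho}{\rho^{2}},\qquad
g_{11}=\Big(1-\frac{2}{\rho}+\beta^{2}\Big)^{-1},\qquad
k_{a}=\beta_{,r}.
\end{equation*}
\textit{These data form a slice of the Schwarzschild spacetime. They
have $\Tr k=\rho^{-3}$ and satisfy all the hypotheses, while $u=\beta$
solves \eqref{ode} with $v(0)=1$ and $v\sim r^{-2}\log r$.}
\medskip

\textit{Proof.} We read two facts from \eqref{pf} and \eqref{outer}.

(a) The right-hand side of \eqref{pf} decreases with $v$. Hence for any
two solutions, $|u_{1}-u_{2}|$ is a nonincreasing function of $r$.

(b) Given $0<r_{0}<r_{1}$ and a sufficiently small $\delta>0$, on
$[r_{0},r_{1}]$ we have $v_{,r}\leq-1$ wherever $v\geq1-\delta$, and
$v_{,r}\geq1$ wherever $v\leq-1+\delta$. Hence any value
$v(r_{0})\in(-1,1)$ gives a solution on all of $[r_{0},\infty)$, and
$|v|\leq1-\delta$ on $[r_{0}+\delta,r_{1}]$ whatever that value was.
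\medskip

\textit{Uniqueness.} In both (i) and (ii), two candidates satisfy
$u_{1}-u_{2}\rightarrow0$ as $r\rightarrow0$. By (a) they coincide.
\medskip

\textit{Existence.} If $\rho'(0)>0$ and $|\alpha|<1$, the equation is
regular at $(0,\alpha)$. It has a local solution, smooth up to $r=0$,
which continues by (b). In all other cases it suffices to find a
solution with $u\rightarrow\beta(0)$ as $r\rightarrow0$, because
$\beta(0)=\rho'(0)$ at a past horizon and $\beta(0)=-\rho'(0)$ at a
future horizon. By \eqref{outer} and (b) there is a solution
$u_{\varepsilon}$ on $[\varepsilon,\infty)$ with
$u_{\varepsilon}(\varepsilon)=\beta(\varepsilon)$. Writing \eqref{ode}
as $(u-\beta)'+\Lambda(u-\beta)=\rho'k_{a}-\beta'$ and using
$\Lambda>0$, we obtain
\begin{equation}\label{omega}
|u_{\varepsilon}-\beta|(r)\leq\omega(r)
:=\int_{0}^{r}|\rho'k_{a}-\beta'|\sqrt{g_{11}}\,dr.
\end{equation}
So by (a), $|u_{\eta}-u_{\varepsilon}|\leq\omega(\varepsilon)$ on
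$[\varepsilon,\infty)$ whenever $\eta<\varepsilon$. Thus
$u_{\varepsilon}$ converges locally uniformly on $(0,\infty)$ as
$\varepsilon\rightarrow0$. By (b) the limit has $|v|<1$, so it is a
smooth solution, and by \eqref{omega} it tends to $\beta(0)$.
\medskip

\textit{Regularity at the horizon.} It remains to treat $\alpha=\pm1$,
and the symmetry $(k,v)\mapsto(-k,-v)$ reduces this to $\alpha=1$. Let
$y=1-v$ and $Z=\theta_{-}/(2y)>0$. By \eqref{pf},
\begin{equation*}
y'=Z-E,\qquad\text{and hence}\qquad
yZ'=\tfrac{1}{2}\theta_{-}'-Z(Z-E),
\end{equation*}
where $E=k_{a}-v\rho''/\rho'+\theta_{+}/(2+2v)$ is continuous at $r=0$.
Suppose that $Z$ has no limit in $[0,\infty]$ as $r\rightarrow0$. Pick
$c$ strictly between its lower and upper limits, with
$c(c-E(0))\neq\frac{1}{2}\theta_{-}'(0)$. Near $r=0$ the derivative $Z'$
then has one fixed sign at all points where $Z=c$. So $Z$ crosses $c$ at
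most once there, a contradiction. The limit is finite, for otherwise
$y'\rightarrow\infty$, so $y/\ell\rightarrow\infty$, and then
$\theta_{-}=O(\ell)$ forces $Z\rightarrow0$. Therefore $v'=E-Z$ has a
finite limit, and $v\in C^{1}([0,\infty))$.
\medskip

\textit{Decay.} All constants now depend only on $C_{0}$. Choose $r_{*}$
so that $\rho/r$, $\rho'$ and $g_{11}$ lie in $[\frac{1}{2},2]$ for
$r\geq r_{*}$. Choose $C_{1}\geq\rho\rho'(r_{*})$ so that
$\rho^{2}(|k_{a}|+2|k_{b}|)\leq C_{1}$ there. Wherever $\rho|u|>C_{1}$ we
have $|u|>|\beta|$, so \eqref{ode} and $\Lambda\geq2\rho'/\rho$ give
\begin{equation*}
(\rho^{2}|u|)'\leq\rho'\rho^{2}(|k_{a}|+2|k_{b}|)\leq C_{1}\rho'.
\end{equation*}
Thus $\rho^{2}|u|-C_{1}\rho$ is nonpositive at $r_{*}$ and cannot become
positive. Hence $u$ and $v$ are $O(r^{-1})$, as is $\beta$. After
increasing $r_{*}$, \eqref{ode} yields
\begin{equation*}
(\rho^{2}u)'=\rho^{2}\rho'\Tr k
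-\frac{2\rho\rho'v^{2}}{1-v^{2}}(u-\beta)
=\rho^{2}\rho'\Tr k+O(r^{-2}).
\end{equation*}
Integration gives $\rho^{2}u=I+O(1)$. The same equation gives
$|u'|\leq C(r^{-1}|u|+r^{-3})$. Since $\rho''=O(r^{-2})$, the bound for
$v'=(u'-\rho''v)/\rho'$ follows. Q.E.D.
\medskip

\textbf{Remark.} \textit{If $\rho'$ vanishes at $r=0$ to finite order
$j\geq1$, the solution in} (ii) \textit{lies in $C^{1}([0,\infty))$ and
has $v(0)=0$. Indeed, near $r=0$ equation \eqref{pf} gives
$|u|'\leq C\rho'$ wherever $u\neq0$, so $v=O(\ell)$. Then
$u'/\rho'\rightarrow k_{a}(0)$, and consequently $v/\ell$ and $v'$ both
tend to $k_{a}(0)/(j+1)$.}

\heading{The Spherically Symmetric Penrose Inequality}

We keep the hypotheses of \S3, add the condition $\mu\geq|J|$, and prove
\eqref{PI} with its case of equality. Since $\rho$ is strictly
increasing, radial projection onto $S_{0}$ strictly decreases the area
of any other enclosing surface. So $S_{0}$ is its own outermost minimal
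area enclosure, and $A=4\pi\rho(0)^{2}$.

In spherical symmetry $R=2\rho^{-2}(1-\rho'^{2}-2\rho\rho'')$, and
\eqref{con} becomes
\begin{equation*}
8\pi\rho^{2}\mu=1-\rho'^{2}-2\rho\rho''+2\rho\beta k_{a}+\beta^{2},
\qquad 4\pi\rho J(e)=\rho'k_{a}-\beta'.
\end{equation*}
Therefore the Misner--Sharp mass [11],
$m=\frac{1}{2}\rho(1-\rho'^{2}+\beta^{2})$, satisfies
\begin{equation}\label{mono}
m'=4\pi\rho^{2}\big(\rho'\mu-\beta J(e)\big)
\geq4\pi\rho^{2}(\rho'-|\beta|)\mu\geq0.
\end{equation}
At the horizon $m(0)=\rho(0)/2=\sqrt{A/16\pi}$, and
$m(\infty)=M_{\mathrm{ADM}}$ by Appendix A. This proves \eqref{PI}.

If equality holds then $m$ is the constant $M_{\mathrm{ADM}}$. By
\eqref{mono} and \eqref{outer} we have $\mu=0$, hence $J=0$, and hence
$\beta'=\rho'k_{a}$. So $u=\beta$ solves \eqref{ode}, and \eqref{eig}
gives $\kappa=k$. For the corresponding graph,
\begin{equation*}
\phi^{2}=\rho'^{2}-\beta^{2}=1-\frac{2m}{\rho},\qquad
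f'=\frac{\beta}{\phi^{2}},\qquad
\og=\phi^{-2}d\rho^{2}+\rho^{2}d\Omega^{2}.
\end{equation*}
Thus $\og-\phi^{2}dt^{2}$ is the exterior Schwarzschild metric of mass
$m$. By Step 1 of \S2, the map $x\mapsto(x,f(x))$ embeds $M-S_{0}$ in
this spacetime with induced metric $g$ and second fundamental form $k$.
The embedding extends smoothly to $S_{0}$ by Appendix B.

\heading{Appendix A}

Here we identify the limit of $m$. The ADM momentum vanishes by
symmetry. In Cartesian coordinates with $|x|=r$ the metric is
$B|dx|^{2}+(g_{11}-B)dr^{2}$, where $B=\rho^{2}/r^{2}$. The ADM integral
over $S_{r}$ is therefore
\begin{equation*}
\frac{r}{2}\big(g_{11}-(rB)_{,r}\big)
=\frac{r}{2}(g_{11}-\rho_{,r}^{2})
+\frac{r}{2}\Big(\rho_{,r}-\frac{\rho}{r}\Big)^{2},
\end{equation*}
whereas
\begin{equation*}
m=\frac{\rho}{2g_{11}}(g_{11}-\rho_{,r}^{2})+\frac{\rho}{2}\beta^{2}.
\end{equation*}
By \eqref{fall}, each of these equals
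$\frac{r}{2}(g_{11}-\rho_{,r}^{2})+O(r^{-1})$. Since $m$ is monotone and
bounded, they have a common finite limit.

\heading{Appendix B}

Here we extend the embedding of \S4 to the horizon. Kruskal coordinates
for the Schwarzschild spacetime are
$X_{\pm}=\sqrt{\rho-2m}\,e^{(\rho\pm t)/4m}$. Along the graph they equal
\begin{equation*}
X_{\pm}=\sqrt{\rho}\,e^{\rho/4m}(\rho'\mp\beta)e^{\pm\psi},\qquad
\psi=\frac{f}{4m}+\frac{1}{2}\log\frac{\rho'+\beta}{\rho'-\beta}.
\end{equation*}
Differentiating $\rho'^{2}-\beta^{2}=1-2m/\rho$ and using
$\beta'=\rho'k_{a}$ gives $\rho''=\beta k_{a}+m/\rho^{2}$. Hence
\begin{equation*}
\psi'=\frac{\beta}{4m\phi^{2}}+k_{a}-\frac{m\beta}{\rho^{2}\phi^{2}}
=k_{a}+\frac{\beta}{4m}\Big(1+\frac{2m}{\rho}\Big).
\end{equation*}
So $\psi$ and $X_{\pm}$ are smooth up to $r=0$. By continuity the
extended map still induces $g$ and $k$. It is an embedding because
$\rho$ increases strictly to infinity.

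\bigskip
\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item R. Beig and P. Chru\'{s}ciel, \textit{Killing initial data},
Class. Quantum Grav., \textbf{14} (1997), A83--A92.

\item H. Bray, T. Dolmen, M. Khuri, and D. Schmidt, \textit{Proof of the
Penrose conjecture for maximally parameterized initial data sets},
preprint, arXiv:2610.20559, 2026.

\item H. Bray and M. Khuri, \textit{A Jang equation approach to the
Penrose inequality}, Discrete Contin. Dyn. Syst., \textbf{27} (2010),
741--766; arXiv:0910.4785.

\item H. Bray and M. Khuri, \textit{P.D.E.'s which imply the Penrose
conjecture}, Asian J. Math., \textbf{15} (2011), no. 4; arXiv:0905.2622.

\item E. Bryden, M. Khuri, and C. Sormani, \textit{Stability of the
spacetime positive mass theorem in spherical symmetry}, J. Geom. Anal.,
\textbf{31} (2021); arXiv:1906.11352.

\item S. Hayward, \textit{Gravitational energy in spherical symmetry},
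Phys. Rev. D, \textbf{53} (1996), 1938--1949.

\item P.-S. Jang, \textit{On the positivity of energy in general
relativity}, J. Math. Phys., \textbf{19} (1978), 1152--1155.

\item M. Khuri and H. Kunduri, \textit{The spacetime Penrose inequality
for cohomogeneity one initial data}, arXiv:2404.13247, 2024.

\item D. Lee, \textit{Geometric Relativity}, Graduate Studies in
Mathematics \textbf{201}, Amer. Math. Soc., 2019.

\item E. Malec and N. \'{O} Murchadha, \textit{Trapped surfaces and the
Penrose inequality in spherically symmetric geometries}, Phys. Rev. D,
\textbf{49} (1994), 6931--6934.

\item C. Misner and D. Sharp, \textit{Relativistic equations for
adiabatic, spherically symmetric gravitational collapse}, Phys. Rev.,
\textbf{136} (1964), B571--B576.

\item V. Moncrief, \textit{Spacetime symmetries and linearization
stability of the Einstein equations I}, J. Math. Phys., \textbf{16}
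(1975), 493--498.

\item OpenAI, \textit{The spacetime Penrose inequality and enclosing
area}, preprint, github.com/openai/math, 2026.

\item R. Schoen and S.-T. Yau, \textit{Proof of the positive mass
theorem II}, Commun. Math. Phys., \textbf{79} (1981), 231--260.
\end{enumerate}

\end{document}
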